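# Perfect state transfer at distance d: the exact orders in association schemes, and Θ(d²) vertices in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the theorem of Coutinho, Godsil, Guo and Vanhove on perfect state transfer in association schemes. In any walk-regular graph, the transfer distance $d$ equals the multiplicity of $-1$ as a root of an integer polynomial determined by the spectrum. As a consequence, for $d\ge2$, some connected $n$-vertex graph in an association scheme has perfect state transfer at distance $d$ if and only if $2^d\mid n$. For unrestricted simple graphs, we show that the least number of vertices is $\Theta(d^2)$ and the least number of edges is $\Theta(d^3)$. This answers a question of Godsil. All earlier constructions had exponential size.

## 1. Introduction

Graphs are finite, simple and unweighted, except in Theorem 3. A graph with adjacency matrix $A$ has *perfect state transfer* (PST) from $u$ to $v\neq u$ at time $\tau>0$ if $U(\tau)e_u=\gamma e_v$ for some scalar $\gamma$, where $U(t)=e^{itA}$. Transfer takes place inside one component, so we may restrict attention to connected graphs.

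A graph is *walk-regular* if every power of $A$ has constant diagonal. Graphs in association schemes and vertex-transitive graphs are walk-regular. A graph is *integral* if its eigenvalues are integers.

### Previous results

**Association schemes.** Coutinho, Godsil, Guo and Vanhove [6, Theorem 4.3] proved that a graph in a symmetric association scheme has PST from $u$ to $v$ if and only if three conditions hold:

- the relation containing $(u,v)$ is a fixed-point-free involution;
- the graph is integral;
- the 2-adic valuations of the eigenvalue differences match the signs of that involution on the eigenspaces.

Coutinho [3, Theorem 2.4.4] gave the corresponding criterion for arbitrary graphs.

These criteria do not say which orders and transfer distances can occur. The order must be even (Godsil [8]). For connected abelian Cayley graphs on more than two vertices, it is divisible by 4 (Tan, Feng and Cao [12]). The best distance-dependent bound I know is due to Osborne and Houck [11]: Laplacian PST across the diameter $d$ needs $\Omega(2^{d/2})$ edges when the distance partition is almost equitable. Their result covers distance-regular graphs, but not general graphs in association schemes.

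**Arbitrary graphs.** Godsil [8, §8] asked for the least number of edges in a graph with PST at distance $d$. Coutinho [5] proved the lower bound $\Omega(d^3)$, and the constant was improved in [11].

The known constructions are exponential. Cartesian powers of $P_3$ have $3^{d/2}$ vertices [2], and Kay [9] reduced the exponent. Coutinho and Guo [7, Open Problems 2.1 and 2.2] asked for a lower bound of order $d^k$ with $k>3$, where $d$ is the diameter, and for a family of polynomial size. As of November 2026, no polynomial family was known [11].

### New results

Let $X$ have distinct eigenvalues $\theta_0>\dots>\theta_s$, with multiplicities $m_r$ and spectral projections $E_r$. If $X$ is integral and has an edge, put
$$
\alpha=\gcd_r(\theta_0-\theta_r),\qquad \nu_r=\frac{\theta_0-\theta_r}{\alpha},\qquad \Phi(z)=\sum_{r=0}^s m_rz^{\nu_r}.
$$

**Theorem 1.** *Let $X$ be a connected walk-regular graph on $n$ vertices. Let $u,v$ be at distance $d\ge1$, and let $W$ be the number of shortest $u$–$v$ paths.*

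*(a) There is PST from $u$ to $v$ if and only if $X$ is integral and $E_re_v=(-1)^{\nu_r}E_re_u$ for all $r$. The transfer times are the positive odd multiples of $\pi/\alpha$.*

*(b) In that case $\Phi(z)=(1+z)^dq(z)$, where $q\in\mathbb Z[z]$ and*
$$
q(1)=\frac{n}{2^d},\qquad q(-1)=\frac{nW}{\alpha^d\,d!}.
$$
*Thus $d$ is exactly the multiplicity of $-1$ as a root of $\Phi$. Moreover $2^d\mid n$ and $\alpha^dd!\mid nW$.*

*(c) If $s=d$, there is PST from $u$ to $v$ if and only if $X$ is integral and $(1+z)^d$ divides $\Phi(z)$.*

Part (a) is the known criterion of [6, 3], and part (b) is the new conclusion. Part (c) is a converse which applies to distance-regular graphs of diameter $d$. It replaces the antipodality and 2-adic conditions of [6, Corollary 4.5] by one divisibility. It is close to Coutinho's results on spectrally extremal graphs [4].

The restriction $2^d\mid n$ is the only restriction on the order.

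**Theorem 2.** *For $d\ge2$ and $n\ge 1$, the following are equivalent.*

1. *$2^d\mid n$.*
2. *Some connected $n$-vertex graph in a symmetric association scheme has PST at distance $d$.*
3. *Some connected walk-regular $n$-vertex graph has PST at distance $d$.*

The exponential bound also holds for complex weights and non-commutative schemes. The *graph of* a Hermitian matrix is the graph of its nonzero off-diagonal entries.

**Theorem 3.** *Let $H$ be a Hermitian matrix in the adjacency algebra of an association scheme on $n$ points, not necessarily symmetric or commutative. Suppose $e^{i\tau H}e_u=\gamma e_v$, where $u,v$ are at distance $d\ge1$ in the graph of $H$. Then $n$ has at least $d$ prime factors, counted with multiplicity. In particular $n\ge2^d$. If $H$ is real, then $2^d\mid n$.*

For unrestricted graphs the cost of distance is polynomial, and we determine it up to a constant factor.

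**Theorem 4.** *There is an absolute constant $C$ with the following property. For every $d\ge1$, there is a connected bipartite graph of diameter $d$, with at most $Cd^2$ vertices and maximum degree at most $Cd$, that has PST at time $\pi/2$ between two vertices at distance $d$.*

*Conversely, every graph with PST at distance $d$ has at least $d^2/(2\pi)$ vertices and at least $d^3/(4\pi^2)$ edges.*

*Hence the least possible number of vertices is $\Theta(d^2)$, and the least possible number of edges is $\Theta(d^3)$.*

The construction and the vertex lower bound are new. The order of the edge lower bound is Coutinho's. Theorem 4 answers Godsil's question, solves Open Problem 2.2 of [7], and shows that the bound sought in Open Problem 2.1 is false. The constant $C$ is large and has not been optimized.

## 2. Association schemes and walk-regular graphs

The following lemma is standard (see [3]). We include a proof for completeness.

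**Lemma 5.** *Suppose a connected graph has PST from $u$ to $v$. Let $S$ be the set of eigenvalues $\theta$ with $E_\theta e_u\ne0$, and let $\theta_0$ be the largest eigenvalue. Then the differences of elements of $S$ generate a group $\omega\mathbb Z$, where $\omega>0$ and $\omega^2\in\mathbb Z$. The transfer times are the positive odd multiples of $\pi/\omega$, and*
$$
e_v=\sum_{\theta\in S}(-1)^{(\theta_0-\theta)/\omega}E_\theta e_u. \tag{1}
$$
*If $\theta_0\in\mathbb Z$, then $\omega\in\mathbb Z$.*

*Proof.* By the Perron–Frobenius theorem, $E_{\theta_0}$ has positive entries, so $\theta_0\in S$. Also $|S|\ge2$, because $e_u$ is not an eigenvector.

Let $\tau$ be a transfer time. Then $e^{i\tau\theta}E_\theta e_u=\gamma E_\theta e_v$. The vectors $E_\theta e_u$ and $E_\theta e_v$ are real, so $e^{i\tau\theta}=\pm\gamma$ for $\theta\in S$. The differences therefore generate a group $\omega\mathbb Z$, and $\tau=l\pi/\omega$ for a positive integer $l$.

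Let $w$ be the right side of (1), a real unit vector. For any integer $j$, the vector $U(j\pi/\omega)e_u$ is a multiple of $e_u$ if $j$ is even, and of $w$ if $j$ is odd. So $l$ is odd and $w=\pm e_v$. Applying $E_{\theta_0}$ shows that the sign is $+$. This proves (1) and the statement about times.

The polynomial $\prod_{\theta\in S}(z-\theta)$ is the minimal polynomial of $A$ on the vector $e_u$, so it has rational coefficients. Hence $\sum_{\theta,\theta'\in S}(\theta-\theta')^2$ is rational. This sum is a positive integer multiple of $\omega^2$, so $\omega^2$ is rational. As an integer combination of eigenvalues, $\omega$ is an algebraic integer. Thus $\omega^2\in\mathbb Z$. If $\theta_0\in\mathbb Z$, the same argument with $\sum_{\theta\in S}(\theta_0-\theta)$ gives $\omega\in\mathbb Z$. ∎

### Proof of Theorem 1

Each $E_r$ is a polynomial in $A$, so $(E_r)_{uu}=m_r/n>0$. The graph is regular, and $\theta_0$ is its valency.

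(a) If PST occurs, apply Lemma 5. Here $S$ is the whole spectrum and $\omega$ is an integer. So $X$ is integral, $\omega=\alpha$, and (1) gives the sign condition. Conversely, the stated conditions give $U(\pi/\alpha)e_u=e^{i\pi\theta_0/\alpha}e_v$.

(b) By (a), $(E_r)_{vu}=(-1)^{\nu_r}m_r/n$. Therefore
$$
n\,U(t)_{vu}=e^{i\theta_0t}\,\Phi(-e^{-i\alpha t}).
$$
Since $(A^j)_{vu}=0$ for $j<d$ and $(A^d)_{vu}=W$, the left side equals
$$
\frac{nW(it)^d}{d!}+O(t^{d+1}).
$$
For $z=-e^{-i\alpha t}$ we have $1+z=i\alpha t+O(t^2)$. Comparing the two sides gives $\Phi=(1+z)^dq$ with $q(-1)=nW/(\alpha^dd!)\neq0$. As $(1+z)^d$ is monic, $q$ has integer coefficients. Finally, $n=\Phi(1)=2^dq(1)$.

(c) Necessity follows from (a) and (b). For sufficiency, suppose $(1+z)^d\mid\Phi$. Then $\sum_r(-1)^{\nu_r}m_rf(\nu_r)=0$ for every polynomial $f$ of degree less than $d$. Hence $c_r=(-1)^{\nu_r}m_r/n$ solves
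$$
\sum_{r=0}^d c_r\theta_r^j=0\qquad(0\le j<d).
$$
So does $c_r=(E_r)_{vu}$. This Vandermonde system has a one-dimensional solution space, and both solutions have $c_0=1/n$. They are therefore equal, and $|U(\pi/\alpha)_{vu}|=\sum_r m_r/n=1$. ∎

### Proof of Theorem 2

Statement 2 implies statement 3, which implies statement 1 by Theorem 1(b).

Now let $n=2^dc$. Let $R$ be the matrix of a perfect matching on $4c$ points, and let $Y$ have adjacency matrix $J-I-R$. Then $Y$ is connected and lies in the scheme $\{I,R,J-I-R\}$. Its eigenvalues are $4c-2$ and $-2$ on the $(+1)$-eigenspace of $R$, and $0$ on the $(-1)$-eigenspace. So $U_Y(\pi/2)=-R$, which gives PST at distance 2, as observed in [6].

The Cartesian product of $Y$ with $d-2$ copies of $K_2$ has $n$ vertices and lies in the tensor product scheme. Its transition matrix at time $\pi/2$ is $-R\otimes(iA(K_2))^{\otimes(d-2)}$. It therefore has PST at distance $d$. ∎

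### Proof of Theorem 3

The algebra is spanned by $0/1$ matrices $A_0=I,A_1,\dots$ that sum to $J$. Each has constant positive row and column sums. In particular, every matrix in the algebra has constant diagonal.

Write $U(t)=e^{itH}$ and $U(\tau)=\sum_i c_iA_i$. Column $u$ of this matrix has only one nonzero entry. As in [8], it follows that $U(\tau)=\gamma T$, where $T$ is one of the $A_i$ and is a permutation matrix. Since $T$ commutes with $H$, it preserves distances in the graph of $H$. Let $h>1$ be the order of $T$, and put $\zeta=e^{2\pi i/h}$ and $\omega=2\pi/(h\tau)$.

The matrix $U(h\tau)$ is scalar. So the eigenvalues of $H$ have the form $\theta_0-\omega\nu_r$ with integers $\nu_r\ge0$. Let $m_r$ be their multiplicities and put $\Psi(z)=\sum_r m_rz^{\nu_r}$. Then
$$
n\,U(t)_{uu}=\operatorname{tr}U(t)=e^{i\theta_0t}\Psi(e^{-i\omega t}).
$$
For $w=T^ju$ we have $e_w=\gamma^{-j}U(j\tau)e_u$, so
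$$
n\,|U(t)_{wu}|=n\,|U(t-j\tau)_{uu}|=|\Psi(\zeta^je^{-i\omega t})|.
$$
The left side is $O(|t|^{\operatorname{dist}(u,w)})$ as $t\to0$. Hence $\zeta^j$ is a root of $\Psi$ of multiplicity at least $\operatorname{dist}(u,T^ju)$.

Write $T=\prod_{p\mid h}T^{j_p}$, where $p$ runs over primes and $T^{j_p}$ has order a positive power of $p$. Put $d_p=\operatorname{dist}(u,T^{j_p}u)$. The minimal polynomial of $\zeta^{j_p}$ is a cyclotomic polynomial whose value at 1 is $p$. Its $d_p$-th power divides $\Psi$ in $\mathbb Z[z]$, so $p^{d_p}$ divides $\Psi(1)=n$.

The triangle inequality gives $d\le\sum_pd_p$, which proves the first assertion. If $H$ is real, then $T$ is symmetric. So $h=2$ and $d_2=d$. ∎

### Two remarks

**The negative results of [6].** In a distance-regular graph, PST can occur only across the diameter [6, Theorem 4.1]. So the condition $2^d\mid n$ recovers every entry in the two non-existence corollaries of [6, §5.2], except the Wells graph, without computing eigenvalues:

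- $J(2m,m)$ has diameter $m$. The exponent of 2 in $\binom{2m}{m}$ is the binary digit sum of $m$, which is less than $m$ for $m>1$.
- The doubled Odd graph has diameter $2m+1$ and order $2\binom{2m+1}{m}<2^{2m+1}$.
- The five listed graphs of diameter 5 have orders $100,112,154,200,20$. None is divisible by 32.

**Walk-regularity cannot be weakened to regularity.** Take a 4-regular graph on a set $P$ of 14 vertices and a 6-regular graph on a set $Q$ of 14 vertices. Join $P$ to $Q$ by an 8-regular bipartite graph. Add two vertices $u,v$, each adjacent to exactly the vertices of $P$. The result is 14-regular on 30 vertices.

The partition $\{u,v\},P,Q$ is equitable, with quotient matrix
$$
\begin{pmatrix}0&14&0\\2&4&8\\0&8&6\end{pmatrix}.
$$
Its eigenvalues are $14,2,-6$, so $U(\pi/2)$ negates $e_u+e_v$. It fixes $e_u-e_v$, which lies in $\ker A$. Hence there is PST at distance 2, although $4\nmid30$.

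## 3. The lower bounds in Theorem 4

We use a commutator estimate of the kind familiar from quantum speed limits. By Lemma 5, we may take the transfer time $\tau$ to be at most $\pi$.

Let $V_j$ be the set of vertices at distance $j$ from $u$. For $0\le j<d$, let $\beta_j>0$ be the operator norm of the block of $A$ between $V_j$ and $V_{j+1}$. If this block represents $\varepsilon_j$ edges, then
$$
\beta_j\le\sqrt{\varepsilon_j}\le\tfrac12(|V_j|+|V_{j+1}|).
$$

Let $F$ be the diagonal matrix with value $\sum_{i<\min(j,d)}\beta_i^{-1}$ on $V_j$. The matrix $FA-AF$ is a sum of $d$ matrices of norm 1, the $j$-th supported on $V_j\cup V_{j+1}$. Those with even $j$ have disjoint supports, as do those with odd $j$. Hence $\|FA-AF\|\le2$.

For $\psi(t)=U(t)e_u$, the derivative of $\psi^*F\psi$ is $i\psi^*(FA-AF)\psi$. Integrating from $0$ to $\tau$ gives
$$
\sum_{j<d}\beta_j^{-1}\le2\tau\le2\pi.
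$$
By the Cauchy–Schwarz and Hölder inequalities,
$$
d^2\le\Big(\sum\beta_j^{-1}\Big)\sum\beta_j\le2\pi|V(X)|,
\qquad
d^3\le\Big(\sum\beta_j^{-1}\Big)^2\sum\beta_j^2\le4\pi^2|E(X)|.
$$
This proves both lower bounds. ∎

## 4. The construction in Theorem 4

The walk on the $d$-cube, started at a vertex, stays in the span of the indicator vectors of the distance layers. These vectors have squared norms $\binom dj$. We replace them by positive integer vectors with the same norms but only $O(d)$ coordinates. We then join consecutive layers by nonnegative integer matrices with bounded entries.

Compressing the cube with non-constant layer vectors is an idea of Coutinho [4] and Kay [9]. Coutinho and Guo [7, §2.2] suggested that it might give polynomial size. The new ingredients are Lemmas 6 and 7. Rounding along short integer relations is in the spirit of Babai [1] and of Kuperberg, Lovett and Peled [10].

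### 4.1 Tame vectors and rounding

Call a vector $x$ of positive integers **$K$-tame** if its entries have greatest common divisor 1, and the real space $x^\perp$ is spanned by integer vectors $r_1,r_2,\dots$ such that
$$
\sum_i|r_i(a)|\le K\quad\text{for every coordinate }a.
$$
We call the $r_i$ *relations*.

Repeating coordinates of a $K$-tame vector gives a $(K+2)$-tame vector. Indeed, keep the old relations on the first copy of each coordinate, and add the differences of consecutive copies. In particular, every all-ones vector is 2-tame.

**Lemma 6.** *Let $x$ be $K$-tame and let $y$ be $K'$-tame. Let $M$ be a real matrix such that $Mx$ and $M^Ty$ are integer vectors. Then there is an integer matrix $B$ with*
$$
Bx=Mx,\qquad B^Ty=M^Ty,\qquad |B_{ab}-M_{ab}|\le KK'\ \text{ for all }a,b.
$$

*Proof.* Put $p=Mx$ and $p'=M^Ty$, so that $y^Tp=x^Tp'$. Choose integer vectors $\xi,\eta$ with $\xi^Tx=\eta^Ty=1$. The integer matrix
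$$
B^0=p\,\xi^T+\eta\,p'^T-(y^Tp)\,\eta\,\xi^T
$$
satisfies $B^0x=p$ and $(B^0)^Ty=p'$.

So the rows of $M-B^0$ lie in $x^\perp$ and its columns lie in $y^\perp$. If $r_l$ and $r_i'$ are the relations of $x$ and $y$, we can therefore write
$$
M-B^0=\sum_{i,l}c_{il}\,r_i'r_l^T
$$
with real $c_{il}$. Put $B=B^0+\sum_{i,l}\lfloor c_{il}\rfloor r_i'r_l^T$. Then $Bx=p$ and $B^Ty=p'$. Also
$$
|B_{ab}-M_{ab}|\le\sum_i|r_i'(a)|\sum_l|r_l(b)|\le KK'. \qquad ∎
$$

The next lemma produces tame, nearly constant vectors of prescribed norm.

**Lemma 7.** *Let $L=2^k$ with $k\ge1$, and let $t\in\{1,2,4,\dots,L\}$. Let $N\ge t(5k+21)L^2$ be an integer. Then there are a 13-tame vector $\bar x$ with entries in $[L/4,2L]$ and integers $\mu_a\ge t$ such that*
$$
\sum_a\mu_a\bar x_a^2=N.
$$
*Consequently, repeating each coordinate $a$ exactly $\mu_a$ times gives a 15-tame vector $x$ with $\|x\|^2=N$.*

*Proof.* The coordinates of $\bar x$ are
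$$
z_i=L\ \text{ and }\ p_i=L+2^i\quad(0\le i\le k),\qquad L+a_l\ \text{ and }\ L-a_l\quad(1\le l\le4),
$$
where the integers $a_l$ are chosen below.

*The norm.* Start with all $a_l=0$ and all multiplicities equal to $t$. The weighted sum of squares is then some integer $N_0\le t(5k+13)L^2$.

Since $2t\mid2L$ and $2L\mid L^2$, we have $L^2\equiv0$ and $(L+1)^2\equiv1\pmod{2t}$. Choose $0\le b<2t$ with $b\equiv N-N_0\pmod{2t}$, and increase the multiplicity of $p_0$ by $b$. As $b(L+1)^2\le8tL^2$, the deficit
$$
R=N-N_0-b(L+1)^2
$$
is nonnegative. It is also divisible by $2t$.

Increase the multiplicity of $z_0$ by $\lfloor R/L^2\rfloor$. The remaining deficit $\rho$ satisfies $0\le\rho<L^2$ and $2t\mid\rho$. By Lagrange's four-square theorem,
$$
\rho=2t(a_1^2+a_2^2+a_3^2+a_4^2)
$$
for integers $0\le a_l<L/\sqrt2$. Since $(L+a)^2+(L-a)^2=2L^2+2a^2$, this choice makes the weighted sum of squares exactly $N$. The entries $L\pm a_l$ lie in $(L/4,2L)$.

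*Tameness.* The entries $L$ and $L+1$ are coprime. We write relations as linear forms, with variables $Z_i,P_i$ for the coordinates $z_i,p_i$. Take
$$
Z_{i+1}-Z_i\quad\text{and}\quad(P_{i+1}-Z_{i+1})-2(P_i-Z_i)\qquad(0\le i<k),
$$
together with $P_k-2Z_k$. Each of the eight other coordinates has a binary expansion $\sum_{i=0}^k\epsilon_i2^i$. For such a coordinate, with variable $Y$, take also
$$
Y-\sum_{i=0}^k\epsilon_i(P_i-Z_i).
$$

All these forms vanish at $\bar x$. Conversely, at a common zero put $\lambda=P_0-Z_0$. Then $P_i-Z_i=2^i\lambda$ and $Z_i=Z_k=L\lambda$, so that zero is $\lambda\bar x$. The forms therefore span $\bar x^\perp$. For each variable, the absolute values of its coefficients sum to at most $2+3+8=13$. ∎

### 4.2 The layer vectors

For $d$ below any fixed bound, the $d$-cube satisfies Theorem 4 once $C$ is large enough. So assume that $d$ is sufficiently large.

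Put $N_j=\binom dj$ and $h_j=\sqrt{j(d-j)}$. For $2\le j\le d-2$, choose $L_j=2^{k_j}$ with
$$
40h_j\le N_j/L_j^2<160h_j. \tag{2}
$$
Since $N_j/h_j\ge d-1\ge160$, we have $k_j\ge1$. For $j\le d/2$,
$$
\ln N_j\le j\big(1+\ln(d/j)\big)\le2\sqrt{jd}\le2\sqrt2\,h_j.
$$
By symmetry, $k_j\le\frac12\log_2N_j\le3h_j$ throughout the range. Hence $5k_j+21\le40h_j$.

Define vectors $x_1,\dots,x_{d-1}$ as follows.

- For $3\le j\le d-3$, obtain $x_j$ from Lemma 7 with $N=N_j$, $L=L_j$ and $t=1$.
- For $j=2$ we have $h_2=\Theta(d^{1/2})$, $L_2=\Theta(d^{3/4})$ and $k_2=O(\log d)$. Let $t$ be the least power of two with $tL_2\ge d$. Then $t=\Theta(d^{1/4})$, so $t\le L_2$ and $t(5k_2+21)\le40h_2$ for large $d$. Obtain $x_2$ from Lemma 7 with $N=N_2$, $L=L_2$ and this $t$. Put $x_{d-2}=x_2$.
- Let $x_1=x_{d-1}$ be the all-ones vector with $d$ coordinates.

Every $x_j$ is 15-tame and satisfies $\|x_j\|^2=N_j$. Let $\ell_j$ be its number of coordinates, and put $\hat x_j=x_j/\sqrt{N_j}$. For $2\le j\le d-2$, (2) gives
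$$
\frac1{4\sqrt{160h_j}}\le\hat x_j(a)\le\frac2{\sqrt{40h_j}}. \tag{3}
$$
As $\hat x_j$ is a unit vector, $\ell_j\le2560h_j\le1280d$. The bound $\ell_j\le1280d$ also holds for $j=1$ and $j=d-1$.

### 4.3 The matrices between layers

Fix the odd integer $g=10^6+1$, and put $\sigma_j=\sqrt{(j+1)(d-j)}$.

**Lemma 8.** *For $1\le j\le d-2$, there is an $\ell_{j+1}\times\ell_j$ matrix $B_j$ with entries in $\{0,1,\dots,g\}$ such that*
$$
B_jx_j=g(j+1)\,x_{j+1},\qquad B_j^Tx_{j+1}=g(d-j)\,x_j. \tag{4}
$$
*Equivalently, $B_j\hat x_j=g\sigma_j\hat x_{j+1}$ and $B_j^T\hat x_{j+1}=g\sigma_j\hat x_j$.*

*Proof.* The two forms are equivalent because $(j+1)N_{j+1}=(d-j)N_j$.

*Case $2\le j\le d-3$.* The real matrix $M=g\sigma_j\hat x_{j+1}\hat x_j^T$ satisfies (4), and the right sides of (4) are integer vectors. We have
$$
\frac{\sigma_j^4}{h_j^2h_{j+1}^2}=\frac{j+1}{j}\cdot\frac{d-j}{d-j-1}\in[1,4].
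$$
So by (3), every entry of $M$ lies in $[g/2560,\ g/5]$. Lemma 6 gives an integer matrix $B_j$ that satisfies (4) and differs from $M$ by at most $15^2=225$ in each entry. Since $g/2560>225$, its entries lie in $[0,g]$.

*Case $j=1$.* Here we round before repeating coordinates. Let $\bar x$ and $\mu_a\ge t$ be the data from which $x_2$ was built. Define
$$
M_{ai}=\frac{2g\mu_a\bar x_a}{d}\qquad(1\le i\le d).
$$
Then $(Mx_1)_a=2g\mu_a\bar x_a$ is an integer, and
$$
M^T\bar x=\frac{2g}{d}\binom d2x_1=g(d-1)x_1.
$$
Moreover $M_{ai}\ge gtL_2/(2d)\ge g/2$. Lemma 6 gives an integer matrix $\bar B$ with $\bar Bx_1=Mx_1$ and $\bar B^T\bar x=g(d-1)x_1$. Its entries differ from those of $M$ by at most $2\cdot13=26$, so they are nonnegative.

Now split row $a$ of $\bar B$ into $\mu_a$ rows. To do so, list $\bar B_{a1}$ tokens labelled 1, then $\bar B_{a2}$ tokens labelled 2, and so on. Deal these $2g\mu_a\bar x_a$ tokens cyclically to the $\mu_a$ new rows. The $i$-th entry of a new row is the number of tokens labelled $i$ that it receives. Call the resulting matrix $B_1$.

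Each new row has sum $2g\bar x_a$, so $B_1x_1=2gx_2$. Also $B_1^Tx_2=\bar B^T\bar x=g(d-1)x_1$. For large $d$, each entry of $B_1$ is at most
$$
\lceil\bar B_{ai}/\mu_a\rceil\le4gL_2/d+27\le g.
$$

*Case $j=d-2$.* Take $B_{d-2}=B_1^T$. ∎

### 4.4 The graph

Let $V_0=\{u\}$ and $V_d=\{v\}$. For $1\le j\le d-1$, take disjoint sets
$$
V_j=\{1,\dots,\ell_j\}\times\mathbb Z/g^2\mathbb Z.
$$
Join $u$ to all of $V_1$, and join $v$ to all of $V_{d-1}$. For $1\le j\le d-2$, join $(a,\xi)\in V_j$ to $(b,\eta)\in V_{j+1}$ exactly when $\eta-\xi$ is one of the residues $1,\dots,(B_j)_{ba}$. These residues are distinct, because $(B_j)_{ba}\le g$. Thus the copies of $a$ and the copies of $b$ are joined by a $(B_j)_{ba}$-regular bipartite graph.

This defines a simple bipartite graph. Let $A$ be its adjacency matrix.

**Size.** Each layer has at most $1280g^2d$ vertices. So the graph has $O(d^2)$ vertices, maximum degree $O(d)$, and $O(d^3)$ edges.

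**Transfer.** Put $y_0=e_u$ and $y_d=e_v$. For $1\le j\le d-1$, let $y_j$ be supported on $V_j$, with $y_j(a,\xi)=\hat x_j(a)/g$. These vectors are orthonormal. With $\sigma_{-1}=\sigma_d=0$, they satisfy
$$
Ay_j=g\sigma_{j-1}y_{j-1}+g\sigma_jy_{j+1}\qquad(0\le j\le d). \tag{5}
$$
Between inner layers, this is Lemma 8. Between $V_0$ and $V_1$, it holds because $y_1$ is constant on $g^2d$ vertices and $g\sigma_0=\sqrt{g^2d}$. The same applies between $V_{d-1}$ and $V_d$.

The normalized indicator vectors of the weight layers of the cube $Q_d$ satisfy (5) with $g$ replaced by 1. So $A$ acts on the span of the $y_j$ exactly as $gA(Q_d)$ acts on the span of those indicator vectors. Since $g\equiv1\pmod4$,
$$
\exp\!\big(i\tfrac\pi2\,gA(Q_d)\big)=\big(iA(K_2)\big)^{\otimes d}.
$$
This matrix sends the vertex of weight 0 to $i^d$ times the vertex of weight $d$. Hence
$$
U(\pi/2)e_u=i^de_v.
$$

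**Distance and diameter.** Edges join only consecutive layers. By (5) and the positivity of $y_j$ on $V_j$, every vertex has a neighbour in each adjacent layer. So a vertex of $V_j$ is at distance $j$ from $u$ and at distance $d-j$ from $v$. Two vertices in $V_i$ and $V_j$ are therefore at distance at most $\min(i+j,\,2d-i-j)\le d$. The graph is connected, its diameter is $d$, and $\operatorname{dist}(u,v)=d$.

This completes the proof of Theorem 4. ∎

The graphs constructed here are not regular. By Theorem 1, no walk-regular family of polynomial size exists. Whether a regular one exists is not settled here.
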